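\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf An Exact Transmission Law for Hot Plasma Waves in a Veselago
Medium near the Schwarzschild Event Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much of a hot plasma wave crosses a causal
Veselago medium held outside an event horizon. For the Schwarzschild planar
analogue, the $3+1$ equations are continued to complex position. At frequency
$\omega$, the reflectivity $R$ and transmissivity $T$ are shown to obey
\[
Re^{2\pi n_0\omega/\kappa}+Te^{\pi(n_0-n_H)\omega/\kappa}\le1,
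\]
where $\kappa$ is the surface gravity and $n_0,~n_H$ are the refractive
indices at infinity and at the horizon. Equality holds for a large class of
media with arbitrary resonances, and in this class the exact range of $R$ and
$T$ is found. A Veselago layer of tortoise thickness $\ell$ then transmits at
most $\exp[-\pi n_H(e^{2\kappa\ell}-1)\omega/\kappa]$, which is sharp. The
law is applied to rotating and to magnetized plasmas. For thin layers it is
extended, with an error estimate, to rotating magnetized flows with any
equation of state and to every multipole of the Schwarzschild black hole.
\end{abstract}
{\bf Keywords:} Veselago medium; $3+1$ formalism; Hot plasma; Kramers--Kronig
relations; Scattering matrix.\\
{\bf PACS:} 95.30.Sf; 95.30.Qd; 04.70.Bw

\section{Introduction}

A wave which approaches a black hole must pass through the plasma around it.
Static observers see the frequency of this wave grow without limit near the
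horizon. The wave therefore meets every resonance of the surrounding matter
that lies above its original frequency. This makes dispersion an essential
part of any description of a medium held close to the horizon.

The $3+1$ formalism is well suited to such problems. Thorne and Macdonald
\cite{TM} wrote black hole electrodynamics in this form, and Zhang
\cite{Zhang} did so for general relativistic magnetohydrodynamics (GRMHD).
Buzzi et al.\ \cite{Buzzi} studied two-fluid waves near the Schwarzschild
horizon. More recently, Cannizzaro et al.\ \cite{Can} computed quasibound
states in cold and warm plasmas and discussed the resonant points produced by
the redshift. Rogers \cite{Rog} traced rays through an absorbing Drude medium
in the Schwarzschild spacetime.

A Veselago medium has negative permittivity and permeability, and its waves
have antiparallel phase and group velocities. Veselago \cite{Ves} pointed out
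that such a medium must be dispersive. Sharif and Mukhtar considered
isothermal \cite{SM1} and hot \cite{SM2} plasmas in this medium near the
Schwarzschild horizon, and Sharif and Noureen \cite{SN} added a cosmological
constant. In \cite{SM2}, graphs of a local wave number were drawn for one
stiff flow, with and without a magnetic field. They were used to decide
whether the medium is of Veselago type and whether waves travel towards or
away from the horizon. The dispersion of the medium was not included, and no
energy flux was computed.

In this paper, we allow a general causal passive medium and solve the global
scattering problem. The blueshift turns analyticity in frequency into
analyticity in position, within a strip of width $\pi/2\kappa$. Passivity
holds throughout this strip, and comparing the energy balance on its two
edges gives the law stated in the abstract.

Several ingredients are borrowed. Continuation around the horizon goes back
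to Damour and Ruffini \cite{DR}, and monodromy has been used for black hole
scattering in \cite{Nei,Cas}. Horsley et al.\ \cite{Hor1,Hor2} related
reflection to the analyticity of a permittivity profile in complex position.
Oshita et al.\ \cite{OWA} obtained a Boltzmann reflectivity for one particular
dissipative term. The phase sum rule used below is a form of the exponential
representation of Herglotz functions \cite{AD}, and related bounds on
metamaterials are given in \cite{GS}. Our extremal examples are the solvable
profiles of Epstein \cite{Eps} and Demkov and Kunike \cite{DK}. To our
knowledge, the transmission law for general media, its sharp consequences and
its extension to general flows are new.

The paper is arranged as follows. Section \textbf{2} describes the spacetime
and the medium. The transmission law and the sharp bounds are proved in
Section \textbf{3}. Section \textbf{4} treats rotating non-magnetized plasma.
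Section \textbf{5} treats magnetized plasma and the Schwarzschild spacetime
itself. Section \textbf{6} summarizes the results, and Appendix \textbf{A}
contains two lemmas.

\section{Planar Analogue and Causal Veselago Medium}

The Schwarzschild planar analogue is
\begin{equation}\label{metric}
ds^2=-\alpha^2dt^2+dx^2+dy^2+dz^2,\qquad
\alpha=\alpha_\infty\tanh(\kappa z/\alpha_\infty),\qquad z>0.
\end{equation}
The lapse of \cite{SM2} has $\kappa=1,~\alpha_\infty=1/10$. We also allow
$\alpha_\infty=\infty$, which means the Rindler lapse $\alpha=\kappa z$. The
tortoise coordinate $\xi$, with $d\xi=dz/\alpha$, can be normalized so that
\begin{equation}\label{w}
w\equiv e^{-2\kappa\xi}=\alpha^{-2}-\alpha_\infty^{-2}.
\end{equation}
The horizon is at $w=\infty$ and the far region is at $w=0$. For a wave
proportional to $e^{-i\omega t}$, $\omega>0$, a fiducial observer (FIDO)
measures the frequency $\nu=\omega/\alpha$. We write
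\begin{equation}\label{nu}
\nu^2=\nu_\infty^2+\omega^2w,\qquad \nu_\infty=\omega/\alpha_\infty,\qquad
s=\omega/\kappa .
\end{equation}

The plasma is embedded in a prescribed homogeneous medium, called the host,
which is at rest relative to the FIDOs. Thus $\mathbf D=\eps_h(\nu)\mathbf E$
and $\mathbf B=\mu(\nu)\mathbf H$. Causality and passivity are expressed by
the Kramers--Kronig representations
\begin{equation}\label{KK}
\eps_h=1+\int_{[0,\infty)}\frac{d\sigma_e(\tau)}{\tau-\nu^2},\qquad
\mu=1+\int_{[0,\infty)}\frac{d\sigma_m(\tau)}{\tau-\nu^2},
\end{equation}
where $\sigma_e,~\sigma_m$ are finite positive measures. The host is
transparent at $\nu$ if both measures vanish near $\tau=\nu^2$. By
Eq.(\ref{nu}), $\eps_h$ and $\mu$ are holomorphic functions of $w$ with
non-negative imaginary parts in $\Im w>0$.

In a transparent band with $\eps_h\mu>0$, put $Z=\sqrt{\mu/\eps_h}>0$ and
$n=\eps_hZ$. The wave number is $k=\nu n$, and
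\[
2\,\frac{dk}{d\nu}=Z\frac{d(\nu\eps_h)}{d\nu}
+\frac1Z\frac{d(\nu\mu)}{d\nu}>0
\]
by Eq.(\ref{KK}). Hence the phase and group velocities are antiparallel
exactly when $\eps_h$ and $\mu$ are negative. The condition $n<1$ is not
enough, since an ordinary plasma satisfies it.

This behavior cannot be inferred from the ideal GRMHD equations of
\cite{SM2}. They form a first order system whose undifferentiated terms are
proportional to $\alpha'$. On a uniform background the dispersion relation is
therefore homogeneous in $(\omega,k)$, and the two velocities coincide on
every branch. The background of \cite{SM2} is uniform to high accuracy,
because $1-\alpha/\alpha_\infty<2\times10^{-12}$ on the range $z\ge1.4$ used
there. The plotted wave numbers are zeros of either the real or the imaginary
part of a determinant, so they need not be modes. We therefore keep the
dispersion (\ref{KK}) and work down to the horizon.

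\section{3+1 Wave Equations and the Transmission Law}

The plasma consists of two perfect fluids with charges $q=\pm e$. In the
background they have the same velocity, proper number density $N$ and enthalpy
per particle $h$, so that the total enthalpy density is $\rho+p=2Nh$. Each
fluid obeys
\begin{equation}\label{fluid}
\nabla_a(Nu^a)=0,\qquad Nu^a\nabla_a(hu_b)+\nabla_bp_q=qNF_{ba}u^a,
\end{equation}
where $p_q$ is its pressure. The plasma frequency is given by
$\omega_p^2=8\pi e^2N/h$. The Maxwell evolution equations are \cite{TM}
\begin{equation}\label{max}
\partial_t\mathbf B=-\nabla\times(\alpha\mathbf E),\qquad
\partial_t\mathbf D=\nabla\times(\alpha\mathbf H)-4\pi\alpha\mathbf j .
\end{equation}

Consider a wave which depends on $t,~z$ and is polarized along $y$. In
Sections \textbf{4} and \textbf{5.1}, the current is shown to have the form
$4\pi j_y=-i\nu(\eps-\eps_h)E_y$. This defines the total permittivity $\eps$.
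Then $\E=\alpha E_y$ and $\Hh=-\alpha H_x$ satisfy
\begin{equation}\label{sys}
\frac{d\E}{d\xi}=i\omega\mu\Hh,\qquad \frac{d\Hh}{d\xi}=i\omega\eps\E .
\end{equation}
Up to a constant factor, the outward energy flux is $\Phi=\Re(\E\bar\Hh)$. It
obeys
\begin{equation}\label{flux}
\frac{d\Phi}{d\xi}=-\omega\left(\Im\eps\,|\E|^2+\Im\mu\,|\Hh|^2\right).
\end{equation}

We call the pair $(\eps,\mu)$ \emph{admissible} if both functions are
holomorphic with non-negative imaginary parts in $\Im w>0$ and if, for some
$\beta>0$ and uniformly in $\arg w$,
\begin{equation}\label{lim}
(\eps,\mu)=\begin{cases}(\eps_0,\mu_0)+O(|w|^{\beta}),& w\to0,\\
(\eps_H,\mu_H)+O(|w|^{-\beta}),& w\to\infty.\end{cases}
\end{equation}
The limits are required to be real, with $\eps_H,\mu_H>0$ and $\eps_0\mu_0>0$.
Thus waves can propagate at both ends. We put $Z_j=\sqrt{\mu_j/\eps_j}$ and
$n_j=\eps_jZ_j$ for $j=0,H$.

An admissible pair is of \emph{real type} if both functions extend
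continuously, with real values, to the axis $w<0$. They are then
non-decreasing along this axis, by Schwarz reflection and the sign of their
imaginary parts. Hence they are positive there and $n_0\ge n_H$. For the
Rindler lapse, every host satisfying Eq.(\ref{lim}) is of real type and $n_0$
is its static index. Any finite sum of damped or undamped Lorentz oscillators
is an example. For finite $\alpha_\infty$, a host satisfying Eq.(\ref{lim}) is
of real type if it is transparent for $0\le\nu\le\nu_\infty$.

\subsection{The Scattering Matrix}

The half-plane $\Im w>0$ corresponds to the strip $-\pi/2\kappa<\Im\xi<0$. Let
$e_j^\pm=(Z_j^{1/2},\pm Z_j^{-1/2})$. By Lemma \ref{asym}, each solution
$F=(\E,\Hh)$ has constant amplitudes such that, uniformly in the strip,
\begin{equation}\label{amp}
F=\begin{cases}
A_+e_0^+e^{i\omega n_0\xi}+A_-e_0^-e^{-i\omega n_0\xi}+o(1),&\Re\xi\to+\infty,\\
C_+e_H^+e^{i\omega n_H\xi}+C_-e_H^-e^{-i\omega n_H\xi}+o(1),&\Re\xi\to-\infty.
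\end{cases}
\end{equation}
The sign $+$ marks energy flowing away from the horizon, also when $n_0<0$.
If $\eps$ and $\mu$ are continuous up to the real $\xi$-axis, these are the
ordinary amplitudes. At an undamped resonance, continuation through the strip
is the usual prescription of vanishing damping. The scattering matrix is
defined by
\[
\begin{pmatrix}A_+\\C_-\end{pmatrix}=S\begin{pmatrix}A_-\\C_+\end{pmatrix}.
\]
For a wave sent from infinity, $R=|S_{11}|^2$ is the reflectivity and
$T=|S_{21}|^2$ is the fraction of the power that reaches the horizon.

\begin{theorem}\label{law}
For every admissible pair, $S$ exists, is symmetric and is a contraction.
Moreover,
\begin{equation}\label{main}
R\,e^{2\pi sn_0}+T\,e^{\pi s(n_0-n_H)}\le1 .
\end{equation}
If the pair is of real type, then equality holds, and $DSD$ is unitary for
$D=\operatorname{diag}(e^{\pi sn_0/2},e^{-\pi sn_H/2})$.
\end{theorem}

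\begin{proof}
Fix $0<\theta<\pi$ and restrict a solution to the line
$\Im\xi=-\theta/2\kappa$, on which $\arg w=\theta$. Equation (\ref{flux})
holds along this line, and its right side is non-positive. From
Eq.(\ref{amp}), the limits of $\Phi$ on the line are
\begin{align*}
\Phi(+\infty)&=|A_+|^2e^{\theta sn_0}-|A_-|^2e^{-\theta sn_0},\\
\Phi(-\infty)&=|C_+|^2e^{\theta sn_H}-|C_-|^2e^{-\theta sn_H}.
\end{align*}
Since $\Phi(+\infty)\le\Phi(-\infty)$, we have
\begin{equation}\label{bal}
|A_+|^2e^{\theta sn_0}+|C_-|^2e^{-\theta sn_H}\le
|A_-|^2e^{-\theta sn_0}+|C_+|^2e^{\theta sn_H}.
\end{equation}
If $A_-=C_+=0$, all four amplitudes vanish and the solution is zero. The
solution space is two-dimensional, so $(A_-,C_+)$ can be prescribed freely and
$S$ exists. The Wronskian of the two solutions with $(A_-,C_+)=(1,0)$ and
$(0,1)$ is constant. Evaluating it at the two ends gives $S_{12}=S_{21}$.

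The amplitudes do not depend on $\theta$. Hence Eq.(\ref{bal}) says that
$D^{\theta/\pi}SD^{\theta/\pi}$ is a contraction for every $\theta\in(0,\pi)$.
Letting $\theta\to0$ and $\theta\to\pi$ shows that $S$ and $DSD$ are
contractions. The first column of $DSD$ gives Eq.(\ref{main}).

For a pair of real type, the solutions are bounded on $\pi/2\le\theta\le\pi$
by Lemma \ref{asym}. There $\Im\eps$ and $\Im\mu$ are
$O(e^{-2\beta\kappa|\Re\xi|})$, and they tend to zero pointwise as
$\theta\to\pi$. By dominated convergence, the integral of Eq.(\ref{flux})
tends to zero. Thus Eq.(\ref{bal}) is an equality at $\theta=\pi$, and $DSD$
is unitary.
\end{proof}

In terms of the Hawking temperature $T_H=\kappa/2\pi$, the weight of $R$ in
Eq.(\ref{main}) is the inverse Boltzmann factor $e^{n_0\omega/T_H}$. The
positions, strengths and widths of the resonances enter the law only through
$n_0$.

\subsection{Sharp Bounds}

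\begin{theorem}\label{sharp}
For a pair of real type, put $d=e^{-\pi s(n_0-n_H)}$. Then
\begin{equation}\label{TQ}
T=(1-Q)\,d,\qquad R=Q\,e^{-2\pi sn_0},
\end{equation}
where
\begin{equation}\label{Q}
0\le Q\le Q_*\equiv\frac{\sinh^2[\pi s(n_0-n_H)/2]}{\sinh^2[\pi s(n_0+n_H)/2]}
<e^{-2\pi sn_H}.
\end{equation}
For given $s>0$ and $n_0\ge n_H>0$, every $Q\in[0,Q_*]$ occurs for some pair
of real type.
\end{theorem}

\begin{proof}
Let $Q=|(DSD)_{11}|^2$. Unitarity of $DSD$ gives Eq.(\ref{TQ}), together with
$|S_{22}|^2=Qe^{2\pi sn_H}$ and $|\det S|=d$. Both eigenvalues of
$S^\dagger S$ are at most $1$, so
$\operatorname{tr}S^\dagger S\le1+|\det S|^2$. This reads
\[
Qe^{-2\pi sn_0}+2(1-Q)d+Qe^{2\pi sn_H}\le1+d^2,
\]
or $Q\,(e^{\pi sn_H}-e^{-\pi sn_0})^2\le(1-d)^2$, which is $Q\le Q_*$. The last
inequality in Eq.(\ref{Q}) follows from $e^{2y}\sinh(x-y)<\sinh(x+y)$ for
$y>0$.

To obtain all values of $Q$, take $w_1>0$ and
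\begin{equation}\label{lor}
\eps=n_H+\frac{aw_1}{w_1-w},\qquad \mu=n_H+\frac{bw_1}{w_1-w},
\end{equation}
with $a,b\ge0$ and $(n_H+a)(n_H+b)=n_0^2$. The transmissivity along $w<0$ is
$1-Q$, so Lemma \ref{pole} yields
\[
Q=\frac{\cosh\pi s(n_0-n_H)-\cosh\pi s\sqrt{ab}}
{\cosh\pi s(n_0+n_H)-\cosh\pi s\sqrt{ab}}.
\]
This passes continuously from $Q_*$ at $b=0$ to $0$ at $a=b=n_0-n_H$.
\end{proof}

Thus $T$ equals $d$ up to a factor between $1-e^{-2\pi sn_H}$ and $1$. Also
$R+T\le d$, so at least the fraction $1-d$ is absorbed outside the horizon,
even in the limit of vanishing damping.

\subsection{Thickness of the Veselago Layer}

The \emph{Veselago layer} is the set of real $\xi$ where $\eps$ and $\mu$ are
both real and negative. It may have several components. Let $\ell$ be its
total length in $\xi$. By Eq.(\ref{lim}), it never reaches the horizon. Define
$n=\sqrt\eps\sqrt\mu$ with principal roots, so that $0\le\arg n\le\pi$. When
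$n_0>0$, put
\[
L=\frac1\pi\int_{\Im\xi=0}\arg n\,d\xi,\qquad
L_*=\frac1\pi\int_{\Im\xi=-\pi/2\kappa}\arg n\,d\xi .
\]
Since $\arg n=\pi$ in the Veselago layer, $L\ge\ell$.

\begin{theorem}\label{thick}
For an admissible pair with $n_0>0$,
\begin{equation}\label{sum}
n_0=n_He^{2\kappa(L-L_*)}.
\end{equation}
For a pair of real type, $L_*=0$ and
\begin{equation}\label{dexp}
T=(1-Q)\exp\left[-\pi sn_H(e^{2\kappa L}-1)\right]
\le\exp\left[-\pi sn_H(e^{2\kappa\ell}-1)\right].
\end{equation}
The upper bound is attained for all $s$, $n_H$ and $\ell$.
\end{theorem}

\begin{proof}
Neither $\eps$ nor $\mu$ vanishes in the open strip, by the open mapping
theorem, so $\ln n$ is holomorphic there. Let $I(\theta)$ be the integral of
$\arg n$ along $\Im\xi=-\theta/2\kappa$. Apply Cauchy's theorem to $\ln n$ on
a long rectangle and take the imaginary part. This gives
\[
I(\theta_1)-I(\theta_2)=\frac{\theta_2-\theta_1}{2\kappa}\ln\frac{n_0}{n_H}.
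\]
The function $\arg n$ is bounded, decays exponentially at both ends and has
boundary values almost everywhere. We may therefore let $\theta_1\to0$ and
$\theta_2\to\pi$, which proves Eq.(\ref{sum}). For real type, $n>0$ on $w<0$,
so $L_*=0$. Equation (\ref{dexp}) now follows from Eq.(\ref{TQ}).

For equality, take $a=b$ in Eq.(\ref{lor}). Then $Q=0$ and
$n=n_H(w_2-w)/(w_1-w)$, where $w_2=w_1n_0/n_H$. The layer is $w_1<w<w_2$, and
$L=\ell=(2\kappa)^{-1}\ln(n_0/n_H)$.
\end{proof}

If a lossy layer is defined instead by $\Re n<0$, then $\arg n>\pi/2$ in it.
The inequality in Eq.(\ref{dexp}) then holds with $\ell/2$ in place of $\ell$.

For the Rindler lapse, a layer $z_1<z<z_2$ has $e^{2\kappa\ell}=(z_2/z_1)^2$.
If $z_2=2z_1$ and $s=n_H=1$, then $T\le e^{-3\pi}<10^{-4}$, although the layer
itself is perfectly transparent. The loss takes place at the resonances which
causality requires outside it. Since $S$ is symmetric, the same bound applies
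to waves travelling away from the horizon.

\section{Rotating Non-Magnetized Flow with Hot Plasma}

Let the background have no electromagnetic field, and let its velocity be
$\mathbf V=V(z)\mathbf e_x+u(z)\mathbf e_z$, with Lorentz factor $\gamma$. It is
symmetric under $y\to-y$, so the perturbations $\delta u_y$ and $A_y$ decouple
from all others. The $y$-component of Eq.(\ref{fluid}) becomes
\[
u^a\partial_a(h\,\delta u_y+qA_y)=0 .
\]
The bracket vanishes if $u=0$, because $\omega\ne0$. If $u\ne0$, it is carried
with the flow, and we take it to vanish upstream. Summing the two currents
and using $E_y=i\nu A_y$, we obtain
\begin{equation}\label{epsnm}
\eps=\eps_h-\omega_p^2/\nu^2 .
\end{equation}
No short wavelength approximation has been made. Here and in Section
\textbf{5.1}, we assume that the host satisfies Eq.(\ref{lim}) and that the
total permittivity gives $\eps_0\mu_0>0$.

\subsection{Exact Results}

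Consider an isentropic plasma with $p=c_s^2\rho$, so that $h\propto N^{c_s^2}$.
For $u=0$ and constant $V$, the $z$-component of Eq.(\ref{fluid}) gives
$h\propto\alpha^{-\gamma^2}$. Hence
\begin{equation}\label{g}
\eps=\eps_h-K(w+\alpha_\infty^{-2})^{g/2-1},\qquad
g=\gamma^2\,\frac{1-c_s^2}{c_s^2},
\end{equation}
with a constant $K>0$. The plasma term has a non-negative imaginary part in
$\Im w>0$ whenever $0\le g\le2$. For $V=0$ this is the range
$1/3\le c_s^2\le1$. There are three cases to note.

\begin{itemize}
\item For $0\le g<2$ and finite $\alpha_\infty$, the pair is admissible with
$n_H=1$. Thus Eq.(\ref{main}) holds.

\item For $g=2$, which includes the ultra-relativistic plasma $p=\rho/3$ at
rest, we have $\eps=\eps_h-K$. Suppose that $K<1$ and the host is of real
type. Then the total pair is of real type with $n_H=\sqrt{1-K}$. The identity
in Theorem \ref{law} and Theorems \ref{sharp} and \ref{thick} hold for both
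forms of the lapse.

\item For the stiff fluid $p=\rho$ used in \cite{SM2}, we have $h\propto N$.
Thus $\omega_p$ is constant for \emph{every} stationary flow $V(z),~u(z)$, and
Eq.(\ref{g}) holds with $g=0$.
\end{itemize}

We now take the stiff fluid with finite $\alpha_\infty$, as in \cite{SM2}.
First suppose that $P=\omega_p^2/\nu_\infty^2<1$ and that the host is
transparent for $0\le\nu\le\nu_\infty$. On the axis $w<0$ we have
$\eps_h,\mu\ge1$. Hence $\arg n$ is non-zero there only if
$0<\nu^2<\omega_p^2$, and it then equals $\pi/2$. This interval has length
$-(2\kappa)^{-1}\ln(1-P)$ in $\Re\xi$, so $e^{-2\kappa L_*}\ge\sqrt{1-P}$.
Equations (\ref{main}) and (\ref{sum}) give
\begin{equation}\label{stiff}
T\le\exp\left[-\pi s\left(\sqrt{1-P}\;e^{2\kappa\ell}-1\right)\right].
\end{equation}

The situation is different if the Veselago region extends to infinity. Take
the Drude host $\eps_h=1-\omega_e^2/\nu^2$, $\mu=1-\omega_m^2/\nu^2$, and put
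\[
\hat a=\frac{\omega_e^2+\omega_p^2}{\nu_\infty^2},\qquad
\hat b=\frac{\omega_m^2}{\nu_\infty^2}.
\]
If $\hat a,\hat b>1$, the waves are backward exactly in the region
$(\alpha/\alpha_\infty)^2>1/\min(\hat a,\hat b)$, and
$n_0=-\sqrt{(\hat a-1)(\hat b-1)}$. Lemma \ref{pole}, with
$w_1=-\alpha_\infty^{-2}$, $a=-\hat a$ and $b=-\hat b$, gives
\begin{equation}\label{drude}
T=1-R=\frac{2\sinh(\pi s)\sinh(\pi s|n_0|)}
{\cosh\left(\pi s\sqrt{\hat a\hat b}\right)-\cosh\pi s(|n_0|-1)} .
\end{equation}
This is the exact probability that a backward wave reaches the horizon, for
any rotation profile. It equals $1$ precisely when $\hat a=\hat b$.

\section{Rotating Magnetized Flow with Hot Plasma}

We first treat a magnetized plasma at rest, for which the law is exact. We
then allow general rotation, infall and field direction.

\subsection{Plasma at Rest in a Normal Field}

Let the stiff plasma be at rest in a uniform field $B\mathbf e_z$. Then
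$h\propto1/\alpha$, and the cyclotron frequency is $\Omega=eB/h=\Omega_1\alpha$
with constant $\Omega_1$. The transverse velocities obey
$-i\nu h\mathbf v=q(\mathbf E+\mathbf v\times B\mathbf e_z)$. The Hall currents
of the two species cancel, and
\begin{equation}\label{mag}
\eps-\eps_h=\frac{\omega_p^2}{\Omega^2-\nu^2}
=\frac{\omega_p^2}{2\omega}\left(\frac1{\Omega_1-\omega Y}
-\frac1{\Omega_1+\omega Y}\right),\qquad Y=w+\alpha_\infty^{-2}.
\end{equation}
Both terms, taken with their signs, have positive imaginary parts in
$\Im w>0$. Thus Eq.(\ref{main}) holds with $n_H=1$, provided that
$\nu_\infty\ne\Omega_1\alpha_\infty$.

This has a consequence even without a host. For
$\nu_\infty<\Omega_1\alpha_\infty<\infty$, Eq.(\ref{mag}) gives
\[
n_0^2\ge1+\frac{4\pi(\rho+p)_\infty}{B^2}=\frac1{v_A^2},
\]
where $v_A$ is the relativistic Alfv\'en speed at infinity. An Alfv\'en wave
therefore delivers at most the fraction $\exp[-\pi s(1/v_A-1)]$ of its power to
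the horizon. Ideal GRMHD misses this bound because it omits the cyclotron
resonance.

\subsection{General Flows and the Schwarzschild Spacetime}

Consider the line element
\[
ds^2=-\alpha^2dt^2+dz^2+r^2d\Sigma^2 .
\]
In the planar analogue, $r=1$ and $\Sigma$ is the plane. In the Schwarzschild
spacetime, $r=2M/(1-\alpha^2)$, $\Sigma$ is the unit sphere and $\kappa=1/4M$.
In both cases $\alpha'=d\alpha/dz$ and $r$ are smooth functions of
$\zeta=\alpha^2$, with $\alpha'=\kappa+O(\zeta)$. With $v=t+\xi$, the metric
becomes $-\zeta dv^2+dv\,d\zeta/\alpha'+r^2d\Sigma^2$, which is regular at the
horizon. We make the following assumptions.

\begin{itemize}
\item The plasma consists of finitely many charged perfect fluids. Each has
$N,h>0$ and any equation of state with sound speed less than $1$.

\item The background is fixed and stationary. It is invariant under
translations of the plane or rotations of the sphere. The fluid variables and
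$F_{ab}$ are smooth up to $\zeta=0$ in the regular coordinates. In the planar
case, $\mathbf V$ and $\mathbf B$ may both have horizontal and vertical
components.

\item The host is $\eps_h=\hat\eps(\nu/\nu_*)$, $\mu=\hat\mu(\nu/\nu_*)$. It is
of the form (\ref{KK}), is transparent for $0\le\nu<\nu_*$ and tends to vacuum
at a power rate. The fixed functions $\hat\eps,~\hat\mu$ are continuous and
nowhere zero on the real axis, so some damping is present.
\end{itemize}

All resonances of the host then lie in the region
$\alpha\le\delta\equiv\omega/\nu_*$. Let $T$ and $R$ be the coefficients of the
host alone in Rindler space. They do not depend on $\nu_*$, since changing
$\nu_*$ only translates $\xi$. Theorems \ref{sharp} and \ref{thick} apply to
them with $n_H=1$ and $n_0=\sqrt{\hat\eps(0)\hat\mu(0)}$.

Take a perturbation of frequency $\omega$ in a fixed transverse Fourier mode or
spherical harmonic, with either polarization or a mixture. Put
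\[
\E=\alpha r\mathbf E_\perp,\qquad \Hh=\alpha r\,\mathbf H\times\mathbf e_z,
\qquad F=(\E,\Hh),\qquad \Phi=\Re(\E\cdot\bar\Hh).
\]
Let $W$ collect the fluid perturbations, with components taken in the regular
coordinates.

\begin{theorem}\label{thin}
Suppose that no wave leaves the horizon, i.e., $\E+\Hh\to0$ as $\alpha\to0$.
Let $\mathcal N$ be the value of $|F|+|W|$ at $\alpha=\delta$. Then, as
$\nu_*\to\infty$ at fixed $\omega$,
\begin{equation}\label{frac}
\Phi|_{\alpha=0}=\chi\,\Phi|_{\alpha=\delta}+O(\delta^2\mathcal N^2),\qquad
\chi=\frac{T}{1-R}.
\end{equation}
The factor $\chi$ is independent of the plasma, its flow, its magnetic field
and the transverse mode. It satisfies
\begin{equation}\label{chi}
(1-e^{-2\pi s})\,e^{-\pi s(n_0-1)}\le\chi\le e^{-\pi s(n_0-1)} .
\end{equation}
\end{theorem}

\begin{proof}
All estimates are for $\alpha\le\delta$, with constants independent of
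$\delta$. The functions $\eps_h,~\mu$ and their reciprocals are bounded, and
transverse derivatives are bounded on a fixed mode.

The perturbed current $J^a$ is $O(|W|)$ in the regular coordinates. Hence
$\mathbf j_\perp$ and $\alpha j_z=J^\zeta/2\alpha'$ are $O(|W|)$. The normal
components of Eq.(\ref{max}) then give $H_z=O(|F|)$ and $E_z=O(|F|+|W|)$. The
transverse components are
\begin{align*}
\partial_\xi\E&=i\omega\mu\Hh+\zeta r\nabla_\perp E_z,\\
\partial_\xi\Hh&=i\omega\eps_h\E
-\zeta r\,(4\pi\mathbf j_\perp+\mathbf e_z\times\nabla_\perp H_z).
\end{align*}
Introduce $\eta=\kappa^{-1}\ln(\alpha/\delta)\le0$. Then
$\zeta=\delta^2e^{2\kappa\eta}$, $\nu=\nu_*e^{-\kappa\eta}$ and
$d\xi=(1+O(\zeta))\,d\eta$. It follows that
\begin{equation}\label{Feq}
\frac{dF}{d\eta}=\mathcal A(\eta)F+f,\qquad |f|\le C\zeta\,(|F|+|W|).
\end{equation}
Here $\mathcal A$ consists of two copies of the system (\ref{sys}) for the host
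alone in Rindler space. It does not depend on $\delta$, and its propagator
$U(\eta,\eta')$ is bounded by Lemma \ref{asym}.

A covector $\varphi$ is characteristic for a perfect fluid only if
$u^a\varphi_a=0$ or $(1-c_s^2)(u^a\varphi_a)^2=c_s^2\varphi^a\varphi_a$. At the
horizon $d\zeta$ is null and $u^a$ is timelike, so neither condition holds for
$\varphi=d\zeta$. For small $\zeta$, the linearized fluid equations can
therefore be solved for $\partial_\zeta W$ at fixed $v$, with bounded
coefficients. Their source is the perturbation of $F_{ab}$. From $dt=dv-d\xi$
and $d\xi=d\zeta/(2\alpha'\zeta)$, its regular components are
$O(|F|/\zeta+|W|)$. Since $d\zeta=2\kappa\zeta\,d\eta$, we obtain
\begin{equation}\label{Weq}
\left|\frac{dW}{d\eta}\right|\le C\,(|F|+\zeta|W|),
\end{equation}
where the factor $e^{-i\omega v}$ has been removed from $W$.

Let $F_1$ and $W_1$ be the suprema of $|F|$ and $|W|/(1+|\eta|)$ on a finite
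interval $[\eta_1,0]$. We have
$\int_{-\infty}^0\zeta(1+|\eta|)\,d\eta=O(\delta^2)$. Integrating
Eqs.(\ref{Feq}) and (\ref{Weq}) from $\eta=0$ therefore gives
\[
F_1\le C\mathcal N+C\delta^2(F_1+W_1),\qquad
W_1\le\mathcal N+CF_1+C\delta^2W_1 .
\]
For small $\delta$ this implies $F_1+W_1\le C\mathcal N$, uniformly in
$\eta_1$. Consequently $\int_{-\infty}^0|f|\,d\eta=O(\delta^2\mathcal N)$.

The function
\[
F_0(\eta)=F(\eta)-\int_{-\infty}^\eta U(\eta,\eta')f(\eta')\,d\eta'
\]
solves the Rindler problem. It differs from $F$ by $O(\delta^2\mathcal N)$, and
the difference tends to zero at the horizon. Thus $F_0$ has $C_+=0$ in each
polarization, and its flux at the horizon is $-T|A_-|^2$. The host is
transparent for $\eta>0$, so the flux of $F_0$ at $\eta=0$ equals its value at
infinity, $-(1-R)|A_-|^2$. This proves Eq.(\ref{frac}). Finally,
$\chi=d(1-Q)/(1-Qe^{-2\pi sn_0})$ lies between $(1-Q)d$ and $d$, and
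Eq.(\ref{Q}) gives Eq.(\ref{chi}).
\end{proof}

For the Schwarzschild black hole $s=4M\omega$. If the host has a Veselago
layer, or a lossy one as in Section \textbf{3.3}, then Eq.(\ref{sum}) bounds
$n_0$ from below. In every multipole, the fraction of the net Poynting flux
that passes through the layer is at most $\exp[-4\pi M\omega(n_0-1)]$, up to
the error in Eq.(\ref{frac}).

\section{Summary}

We have studied hot plasma waves in a causal Veselago medium outside an event
horizon. In the planar analogue, the reflectivity and transmissivity obey
Eq.(\ref{main}) at every frequency for which the medium is admissible. For
media of real type this is an identity, and Theorem \ref{sharp} gives all
possible values of $R$ and $T$. In such media the transmission through a
Veselago layer falls at least doubly exponentially with its thickness, and the
bound is attained.

For rotating non-magnetized plasma, the law holds for the equations of state
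listed in Section \textbf{4.1}. With the lapse and equation of state of
\cite{SM2}, it gives the bound (\ref{stiff}), while a Drude host gives the
closed form (\ref{drude}). For magnetized plasma, the law is exact in a static
normal field. For general rotating magnetized flows and for the Schwarzschild
spacetime, it determines the flux through a thin layer. The comparison with
\cite{SM2} is shown in the following table.

\begin{center}
Table I. Comparison of the results\\[2mm]
\begin{tabular}{|p{2.6cm}|p{4.2cm}|p{5.4cm}|}
\hline
\textbf{Results} & \textbf{Ref.~\cite{SM2}} & \textbf{This paper}\\ \hline
Medium & No dispersion & General causal passive host\\ \hline
Region & $1.4\le z\le10$ & Down to the horizon\\ \hline
Plasma & One stiff flow & Exact families, and any regular flow for thin
layers\\ \hline
Backward waves & Read from graphs & Located where $\eps,\mu<0$, never at the
horizon\\ \hline
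Direction of waves & Sign of a local wave number & Exact law and sharp bounds
for the energy flux\\ \hline
\end{tabular}
\end{center}

The results have three limitations. The host is a prescribed medium at rest,
and the plasma is described as a fluid. The exact statements concern normal
incidence in the planar analogue. For the Schwarzschild spacetime and for flows
that are both rotating and magnetized, the result is asymptotic in
$\omega/\nu_*$, with the error stated in Theorem \ref{thin}.

\appendix
\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

This Appendix contains the two facts about Eq.(\ref{sys}) used above.

\begin{lemma}\label{asym}
For an admissible pair, every solution has the form (\ref{amp}), uniformly in
the strip. It is determined by $(A_+,A_-)$, and also by $(C_+,C_-)$. On any
closed horizontal substrip or edge on which $\eps$ and $\mu$ are continuous,
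the propagator between any two points is uniformly bounded.
\end{lemma}

\begin{proof}
The solutions are holomorphic in the strip, since the coefficients are. Let
$\Psi$ be the matrix with columns $e_0^\pm e^{\pm i\omega n_0\xi}$. Both $\Psi$
and $\Psi^{-1}$ are bounded, because $n_0$ is real and the strip has finite
width. By Eq.(\ref{lim}), $G=\Psi^{-1}F$ satisfies $G'=\mathcal KG$ with
$\|\mathcal K\|\le Ce^{-2\beta\kappa\Re\xi}$ for large $\Re\xi$.

Gronwall's inequality along a horizontal line shows that the propagator of $G$
and its inverse are bounded and converge as $\Re\xi\to+\infty$. Along a
vertical segment, the change in $G$ is $O(e^{-2\beta\kappa\Re\xi})$. Hence the
limit is uniform and is the same on all lines. The other end is treated in the
same way. On the remaining compact part of a closed substrip, the coefficients
are bounded, which gives the last assertion.
\end{proof}

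The next formula is that of the Epstein and Demkov--Kunike profiles
\cite{Eps,DK}. We derive it by the monodromy method of \cite{Cas}.

\begin{lemma}\label{pole}
Let the pair
\[
\eps=\eps_H+\frac{aw_1}{w_1-w},\qquad \mu=\mu_H+\frac{bw_1}{w_1-w}
\]
be admissible, with real $w_1\ne0$ and $aw_1,bw_1\ge0$. The transmissivity
along the real half-axis that does not contain $w_1$ is
\begin{equation}\label{Tstar}
T_*=\frac{\cosh\pi s(n_0+n_H)-\cosh\pi s(n_0-n_H)}
{\cosh\pi s(n_0+n_H)-\cosh\pi s\sqrt{ab}} .
\end{equation}
\end{lemma}

\begin{proof}
In the variable $w$, Eq.(\ref{sys}) reads
\[
\frac{dF}{dw}=-\frac{is}{2w}\begin{pmatrix}0&\mu\\ \eps&0\end{pmatrix}F .
\]
It has regular singular points at $0$, $w_1$ and $\infty$. The modes at the two
ends behave as $w^{\mp isn_j/2}$. In these bases, a small counterclockwise
circle about $0$ and a large counterclockwise circle have the monodromy
matrices $M_j=\operatorname{diag}(e^{\pi sn_j},e^{-\pi sn_j})$, with $j=0$ and
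$j=H$ respectively. The residue at $w_1$ has eigenvalues $\pm is\sqrt{ab}/2$,
so the monodromy about $w_1$ has trace $2\cosh\pi s\sqrt{ab}$.

Let $X$ map the flux-normalized amplitudes at $\infty$ to those at $0$ along the
chosen half-axis. The flux is conserved there, so $X^{-1}=JX^\dagger J$ with
$J=\operatorname{diag}(1,-1)$. Also $|X_{11}|^2=|X_{22}|^2=1/T_*$ and
$|X_{12}|^2=|X_{21}|^2=(1-T_*)/T_*$. The large circle followed by the reversed
small circle is a loop about $w_1$. Therefore
\begin{align*}
\cosh\pi s\sqrt{ab}&=\tfrac12\operatorname{tr}(M_0^{-1}XM_HX^{-1})\\
&=\frac{\cosh\pi s(n_0-n_H)-(1-T_*)\cosh\pi s(n_0+n_H)}{T_*}.
\end{align*}
Solving for $T_*$ gives Eq.(\ref{Tstar}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{TM} Thorne, K.S. and Macdonald, D.A.: Mon. Not. R. Astron. Soc.
\textbf{198}(1982)339.
\bibitem{Zhang} Zhang, X.-H.: Phys. Rev. \textbf{D39}(1989)2933.
\bibitem{Buzzi} Buzzi, V., Hines, K.C. and Treumann, R.A.: Phys. Rev.
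\textbf{D51}(1995)6663.
\bibitem{Can} Cannizzaro, E., Caputo, A., Sberna, L. and Pani, P.:
\emph{Plasma-photon interaction in curved spacetime} I and II,
arXiv:2012.05114 and arXiv:2107.01174.
\bibitem{Rog} Rogers, A.: \emph{Ray tracing through absorbing dielectric media
in the Schwarzschild spacetime}, arXiv:2407.20567.
\bibitem{Ves} Veselago, V.G.: Sov. Phys. Usp. \textbf{10}(1968)509.
\bibitem{SM1} Sharif, M. and Mukhtar, N.: \emph{Plasma wave properties of the
Schwarzschild magnetosphere in a Veselago medium}, arXiv:1007.2854.
\bibitem{SM2} Sharif, M. and Mukhtar, N.: \emph{Hot plasma waves surrounding
the Schwarzschild event horizon in a Veselago medium}, arXiv:1101.0884.
\bibitem{SN} Sharif, M. and Noureen, I.: \emph{Dispersion modes of hot plasma
for Schwarzschild de-Sitter horizon in a Veselago medium}, arXiv:1109.6588.
\bibitem{DR} Damour, T. and Ruffini, R.: Phys. Rev. \textbf{D14}(1976)332.
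\bibitem{Nei} Neitzke, A.: \emph{Greybody factors at large imaginary
frequencies}, arXiv:hep-th/0304080.
\bibitem{Cas} Castro, A., Lapan, J.M., Maloney, A. and Rodriguez, M.J.:
\emph{Black hole scattering from monodromy}, arXiv:1304.3781.
\bibitem{Hor1} Horsley, S.A.R., Artoni, M. and La Rocca, G.C.: Nature Photonics
\textbf{9}(2015)436, arXiv:1503.00152.
\bibitem{Hor2} Horsley, S.A.R., King, C.G. and Philbin, T.G.: \emph{Wave
propagation in complex coordinates}, arXiv:1508.04461.
\bibitem{OWA} Oshita, N., Wang, Q. and Afshordi, N.: J. Cosmol. Astropart.
Phys. \textbf{04}(2020)016.
\bibitem{AD} Aronszajn, N. and Donoghue, W.F.: J. Analyse Math.
\textbf{5}(1956)321.
\bibitem{GS} Gustafsson, M. and Sj\"oberg, D.: New J. Phys.
\textbf{12}(2010)043046.
\bibitem{Eps} Epstein, P.S.: Proc. Natl. Acad. Sci. USA \textbf{16}(1930)627.
\bibitem{DK} Demkov, Yu.N. and Kunike, M.: Vestn. Leningr. Univ. Fiz. Khim.
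\textbf{16}(1969)39.
\end{thebibliography}

\end{document}
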